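\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline{\beta}}
\newcommand{\lb}{\underline{\beta}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The contact process with static random ranges:\\
the critical tail and a sharp threshold on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each vertex of $\Z^d$ receives, once and for all, an independent range with the law of
$N$, and transmits an infection to all vertices within that range. We prove that in every
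dimension this contact process has an extinction phase when
$\limsup n^dP(N\ge n)$ is small, even if $E[N^d]=\infty$. This confirms a conjecture of
Gomes and de Lima. For $d\ge2$ there is no extinction phase when the same quantity is
large. For $d=1$, $N\ge1$ and $nP(N\ge n)\to\beta$ we find the exact threshold: the
critical rate is positive for $\beta<\beta_*$ and zero for $\beta>\beta_*$, where
$\beta_*\in[1/3,1/2]$ is the point at which two exponents of a scale-invariant covering
model cross. We also show that the underlying oriented Boolean percolation model, for
$d\ge2$, has a subcritical phase if and only if $P(N\ge n)=O(n^{-d})$.
\end{abstract}

\bigskip
\noindent{\footnotesize Keywords: contact process; random environment; Boolean
percolation; random covering\\ MSC numbers: 60K35, 60K37, 82B43}

\section{Introduction}

\subsection{Models and Results}

\noindent Fix $d\ge1$ and a random variable $N$ with values in $\{0,1,2,\dots\}$. Let
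${\bf N}=(N_x)_{x\in\Z^d}$ be independent copies of $N$. Let $G_{\bf N}$ be the oriented
graph on $\Z^d$ that has a bond $x\to y$ whenever $0<|x-y|\le N_x$, where $|\cdot|$ is the
$\ell_1$ norm. Given ${\bf N}$, attach independent Poisson processes to this graph:
\begin{itemize}
\item \emph{recovery marks}, at rate $1$, to each vertex;
\item \emph{arrows}, at rate $\lambda>0$, to each bond.
\end{itemize}
An \emph{infection path} moves forward in time, may follow finitely many arrows, and
avoids the recovery marks. Let $\zeta_t$ be the set of vertices $y$ such that an
infection path leads from the origin at time $0$ to $y$ at time $t$. We call $(\zeta_t)$
the Contact Process with Static Range (CPSR). With $P$ denoting the joint law of the
ranges and the Poisson processes, set
\[
\lambda_c=\inf\{\lambda>0: P(\zeta_t\ne\emptyset\ \ \forall t\ge0)>0\}.
\]
By translation invariance, survival from the origin has positive probability as soon as
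survival from some finite set has. Our results are stated in terms of
\[
\ub=\limsup_{n\to\infty}n^dP(N\ge n)\qquad\text{and}\qquad
\lb=\liminf_{n\to\infty}n^dP(N\ge n).
\]

Gomes and de Lima~\cite{GL} introduced the version of this model in which the ranges are
resampled at a positive rate. They proved that it has an extinction phase if
$E[N^d]<\infty$, and that it has none if $\ub>0$. They left the static model open, and
conjectured that for it $\ub>0$ does not force $\lambda_c=0$. The first theorem proves
this in every dimension.

\begin{theorem}\label{t:ext}
For each $d\ge1$ there is $b_d>0$ such that $\ub<b_d$ implies $\lambda_c>0$.
\end{theorem}

This covers all laws with $E[N^d]<\infty$, for which $\ub=0$, and also laws with
$E[N^d]=\infty$, for which every vertex lies within the range of infinitely many others.
Nothing is assumed about small ranges, so $G_{\bf N}$ may contain any finite-range
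lattice. The condition cannot be improved except in the constant.

\begin{theorem}\label{t:surv}
For each $d\ge2$ there is $b_d'<\infty$ such that $\ub>b_d'$ implies $\lambda_c=0$.
\end{theorem}

On the line we can locate the transition exactly. To describe it, let $\Pi$ be a Poisson
process on $\R\times(0,\infty)$ with intensity $\beta r^{-2}\,dz\,dr$. Its law is
invariant under dilations. The \emph{ball} of a point $(z,r)\in\Pi$ is $(z-r,z+r)$. A
\emph{chain from} an interval $J$ is a finite sequence $(z_1,r_1),\dots,(z_n,r_n)$ in
$\Pi$ with $z_1\in J$ and $|z_{i+1}-z_i|<r_i$ for all $i<n$. Let $O(J)$ be the union of
$J$ and the balls of all chains from $J$; this set is an interval. Define
\begin{equation}\label{e:kappa}
p(R)=P\big(O([0,1))\not\subset[-R,R+1)\big),\qquad
\kappa(\beta)=1+\limsup_{R\to\infty}\frac{\log p(R)}{\log R},
\end{equation}
where $R$ runs over the integers. The function $\kappa$ is nondecreasing, and
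$\beta\le\kappa(\beta)\le2\beta$ for $\beta<1$ (Lemma~\ref{l:kappa}). Hence there is a
unique $\beta_*\in[1/3,1/2]$ such that
\[
\kappa(\beta)<1-\beta\ \text{ for }\beta<\beta_*,\qquad
\kappa(\beta)>1-\beta\ \text{ for }\beta>\beta_*.
\]

\begin{theorem}\label{t:line}
Let $d=1$ and $P(N\ge1)=1$. If $\ub<\beta_*$, then $0<\lambda_c<\infty$. If
$\lb>\beta_*$, then $\lambda_c=0$.
\end{theorem}

Informally, a vertex of range $L$ can be reinfected, through long bonds, by about
$L^{\kappa}$ of the vertices that it infects. It therefore keeps the infection alive for
a time $\exp(L^{\kappa+o(1)})$. To advance by a distance $L$, the infection has to pass
about $L^{1-\beta}$ bottlenecks, where only short bonds are available. Theorem~\ref{t:line}
says that the larger exponent decides, whatever the rest of the law of $N$. If ranges can
vanish, the bottlenecks may be impassable, and the threshold moves to $1$.

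\begin{theorem}\label{t:zero}
Let $d=1$ and $P(N=0)>0$. If $\ub<1$, then $\lambda_c=\infty$. If $\lb>1$, then
$\lambda_c=0$.
\end{theorem}

Our last result concerns the graph itself. Keep each range with probability $p$ and
replace it by $0$ otherwise, independently. Let $p_c$ be the supremum of those $p$ for
which, almost surely, the resulting graph has no infinite self-avoiding oriented path.

\begin{theorem}\label{t:perc}
Let $d\ge2$. Then $p_c>0$ if and only if $\ub<\infty$.
\end{theorem}

\begin{remark}
Suppose that $E[N^d]=\infty$ and that all vertices are initially infected. At a fixed
time, each vertex has almost surely received an arrow, since its last recovery, from one
of the infinitely many vertices that reach it and have never recovered. So it is
infected. When also $\ub<b_d$ and $\lambda<\lambda_c$, the fully infected state thus
persists although every finite infection dies out.
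\end{remark}

We do not determine the numerical value of $\beta_*$, nor what happens at the thresholds.
For $d\ge2$ we do not know whether $b_d$ and $b_d'$ can be taken equal for laws with
$N\ge1$ and $\lb=\ub$.

\subsection{Related Works}

\noindent On graphs of unbounded degree, the existence of an extinction phase is a
delicate matter, because stars hold the infection for very long times~\cite{Pe,BBCS}. For
Galton--Watson trees the question was settled by Bhamidi, Nam, Nguyen and Sly~\cite{BNNS}.
For spatial graphs, M\'enard and Singh~\cite{MS} obtained extinction by weighing the size
of traps against the distance between them, and Can~\cite{Can} applied their method to
long-range percolation on $\Z$. His result was improved by Jahnel, L\"uchtrath and
M\"onch~\cite{JLM} and by Gomes, Hil\'ario, de Lima and Mountford~\cite{GHLM}.

The closest result to ours is in~\cite{JLM}. There, the unoriented Boolean graph on the
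line with i.i.d.\ radii, together with the nearest-neighbour bonds, is shown to have an
extinction phase exactly when the radii have finite mean. This contains the case $d=1$,
$E[N]<\infty$ of Theorem~\ref{t:ext}. The method requires that finitely many bonds pass
over each site, which fails when $E[N]=\infty$, and it is specific to one dimension.

Oriented percolation on $G_{\bf N}$ is known as disk percolation~\cite{LR} or as the
firework process. Its one-sided version on the half-line is well
understood~\cite{JMZ,GGJR}, and the first half of Theorem~\ref{t:zero} is an easy variant
of those results. Without orientation, Boolean percolation has a subcritical phase
exactly when $E[N^d]<\infty$~\cite{Go,CG}. Theorem~\ref{t:perc} shows that orientation
replaces this by a weak moment condition. Simulations in~\cite{SWS} point to the same
borderline exponent in the plane. At this exponent on the line, Gracar and Lees~\cite{GrL}
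study percolation of the graph that keeps only the bonds present in both directions.

Several of our tools have predecessors. Lemma~\ref{l:tree} forbids the recovery of a
vertex that has descendants, as was done on trees by Puha~\cite{Pu} and in~\cite{BNNS}.
The proof of Theorem~\ref{t:ext} uses a first-moment bound of the kind developed for
greedy animals and paths~\cite{CGGK,GM}. Lemma~\ref{l:merge} is an oriented, small-rate
counterpart of a product inequality of Schapira and Valesin~\cite{SV}, and
Lemma~\ref{l:tail} is a one-dimensional analogue of Hutchcroft's universal tightness
bound~\cite{Hu}.

\subsection{Outline of the paper}

\noindent Section~\ref{s:ext} reduces extinction to a property of the trees contained in
$G_{\bf N}$ and proves Theorem~\ref{t:ext}. Section~\ref{s:surv} develops lower bounds on
survival times and proves Theorem~\ref{t:surv}. Section~\ref{s:line} combines both sets
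of tools with a multiscale analysis to prove Theorems~\ref{t:line} and~\ref{t:zero}.
Theorem~\ref{t:perc} is deduced in Section~\ref{s:perc}.

We write $B_L=\{x\in\Z^d:|x|\le L\}$. The letters $c$ and $C$ denote positive constants
that may change from line to line. We use freely that the process is monotone in
$\lambda$ and in the ranges.

\section{Light tails: extinction}\label{s:ext}

\subsection{A criterion in terms of trees}

\noindent An \emph{in-tree} is a finite rooted tree $T$ of vertices of $\Z^d$ in which
each vertex other than the root has a bond of $G_{\bf N}$ to its parent. Its number of
vertices is $|T|$.

\begin{lemma}\label{l:tree}
Fix ${\bf N}$, a finite set $B$ and $x,y\in B$. The probability that the process
restricted to $B$ and started from $\{x\}$ ever infects $y$ is at most
$\sum_T\lambda^{|T|-1}$, the sum being over the in-trees in $B$ that have root $y$ and
contain $x$.
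\end{lemma}

\begin{proof}
Once infected, $y$ stays so for a time of mean at least $1$. The probability is therefore
at most the expected total time during which $y$ is infected. By duality this equals
$\int_0^\infty P(x\in\hat\zeta_t)\,dt$, where $\hat\zeta$ is the process in $B$ with
reversed bonds, started from $\{y\}$.

Use the marks and arrows of $\hat\zeta$ to drive a process $T_t$ of in-trees, with
$T_0=\{y\}$. When an arrow goes from $u\in T_t$ to $v\notin T_t$, attach $v$ as a child
of $u$; note that $v\to u$ is a bond of $G_{\bf N}$. When a childless vertex of $T_t$ has
a recovery mark, delete it. Ignore all other marks and arrows. Then
$\hat\zeta_t\subset T_t$ for all $t$.

Add a transition from $\emptyset$ to $\{y\}$ at rate $1$. The resulting finite Markov
chain is irreducible, and it is reversible for the weights $\lambda^{|T|-1}$ on in-trees
and $1$ on $\emptyset$. Hence the expected time spent at $T$ during one excursion from
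$\emptyset$ is $\lambda^{|T|-1}$. Summing over the trees that contain $x$ gives the claim.
\end{proof}

Given $L$ and $\delta\in(0,1/2]$, an \emph{exit tree} is an in-tree in $B_L$ that meets
$B_{\delta L}$ and whose root has a bond to a vertex outside $B_L$. Put
$\bar N_x=\min(N_x,2L)$. Following the branch from $B_{\delta L}$ to the root, we see that
every exit tree satisfies
\begin{equation}\label{e:long}
\sum_{x\in T}\bar N_x\ge L/2.
\end{equation}

\begin{proposition}\label{p:crit}
Fix $\delta\in(0,1/2]$ and $\Lambda\ge1$. Let $\mathcal E_L$ be the event that every exit
tree satisfies $\sum_{x\in T}\log(1+\bar N_x)\le\Lambda|T|$. If
$\limsup_{L\to\infty}P(\mathcal E_L)>0$, then $\lambda_c>0$.
\end{proposition}

\begin{proof}
Work on $\mathcal E_L$. By \eqref{e:long}, exit trees have at least
$n_L=\Lambda^{-1}\log(L/2)$ vertices. An in-tree with $n$ vertices and a given root is
determined by a plane tree, for which there are at most $4^n$ choices, and by the
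displacements $v_1,\dots,v_{n-1}$ along its bonds. For an exit tree,
$\prod_i(1+|v_i|)^{-d-1}\ge e^{-(d+1)\Lambda n}$. With
$c_0=\sum_{v\in\Z^d}(1+|v|)^{-d-1}$, it follows that there are at most $\Gamma^n$ exit
trees with $n$ vertices and a given root, where $\Gamma=4c_0e^{(d+1)\Lambda}$.

Fix $\lambda$ with $\lambda\Gamma\le e^{-(2d+1)\Lambda}$. For the infection started from
$B_{\delta L}$ to leave $B_L$, the process restricted to $B_L$ must infect a vertex that
has a bond to the outside. By Lemma~\ref{l:tree}, this has probability at most
\[
|B_L|^2\lambda^{-1}\sum_{n\ge n_L}(\lambda\Gamma)^n
\le2\lambda^{-1}|B_L|^2(L/2)^{-2d-1},
\]
which tends to $0$. With positive probability, $\mathcal E_L$ occurs for infinitely many
$L$. In such an environment every finite infection almost surely stays in a bounded set,
and so dies out. The set of environments in which every finite infection almost surely
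dies out is translation invariant, so it has probability one.
\end{proof}

\subsection{Proof of Theorem~\ref{t:ext}}\label{ss:ext}

\noindent Choose $c_1=c_1(d)$ such that, for all $k\ge0$, both $|B_{2^k}|$ and
$\sum_v(1+2^{-k}|v|)^{-d-1}$ are at most $c_12^{kd}$. Let $A=A(d)$ be a constant to be
fixed below, and set $b_d=e^{-A}/(9c_1)$. If $\ub<b_d$, there is $k_0\ge0$ such that
\begin{equation}\label{e:k0}
P(N\ge2^k)\le b_d2^{-kd}\qquad\text{for all }k\ge k_0.
\end{equation}
Take $\delta=1/2$ and $L=2^n$ with $n\ge k_0$. For $k_0\le k\le n+1$ define
$V_k=\{x\in B_L:N_x\ge2^k\}$, $\phi_k(t)=\log(1+2^{-k}t)$ and
\[
Z_k=\sum_{m\ge1}\ \sum_{z_1,\dots,z_m\in V_k\text{ distinct}}
\exp\Big\{Am-(d+1)\sum_{i=2}^m\phi_k(|z_i-z_{i-1}|)\Big\}.
\]
By independence, $E[Z_k]\le2^{(n-k)d}\sum_{m\ge1}(c_1b_de^A)^m=2^{(n-k)d}/8$. By Markov's
inequality, with probability at least $3/4$,
\begin{equation}\label{e:Z}
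Z_k\le2^{(d+1)(n+1-k)}\qquad\text{for all }k_0\le k\le n+1.
\end{equation}

Assume \eqref{e:Z}, let $T$ be an exit tree and put $m_k=|T\cap V_k|$. A depth-first tour
of $T$ crosses each bond twice. List the vertices of $T\cap V_k$ in the order in which
the tour first visits them. As $\phi_k$ is increasing and subadditive, the corresponding
term of $Z_k$ gives
\begin{equation}\label{e:mk}
Am_k\le2(d+1)\sum_{x\in T}\phi_k(\bar N_x)+(d+1)(n+1-k).
\end{equation}
Let $W=\sum_{x\in T}\bar N_x^{1/2}$. Sorting the ranges dyadically,
\[
W\le(2^{k_0}-1)^{1/2}|T|+2\sum_{k=k_0}^{n+1}2^{k/2}m_k .
\]
We have $\sum_k2^{k/2}\phi_k(t)\le C\sqrt t$ and
$\sum_{k\le n+1}2^{k/2}(n+1-k)\le C\sqrt L$ with an absolute constant $C$. So
\eqref{e:mk} yields
\[
W\le(2^{k_0}-1)^{1/2}|T|+\frac{c_2}{A}\big(W+\sqrt L\big),
\]
where $c_2$ depends only on $d$. By \eqref{e:long}, $\sqrt L\le2W$. Choosing $A=6c_2$, we
obtain
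\begin{equation}\label{e:W}
\sum_{x\in T}\bar N_x^{1/2}\le2(2^{k_0}-1)^{1/2}|T|.
\end{equation}
Since $\log(1+t)\le\sqrt t$, Proposition~\ref{p:crit} applies. \qed

\section{Heavy tails: survival}\label{s:surv}

\subsection{Traps}

\noindent Fix ${\bf N}$. For a finite nonempty set $G$ of vertices, let $\tau_G$ be the
extinction time of the process restricted to $G$ and started from all of $G$. Thus
$\tau_G>t$ when some infection path in $G$ crosses the time interval $[0,t]$. The
\emph{strength} of $G$ is $\sigma_\lambda(G)=\log E[\tau_G]\ge0$. By monotonicity,
$P(\tau_G>kt)\le P(\tau_G>t)^k$, and hence
\begin{equation}\label{e:short}
P(\tau_G\le t)\le te^{-\sigma_\lambda(G)}.
\end{equation}
An \emph{$s$-star} consists of a centre and $s$ other vertices, each joined to the centre
in both directions. We use the following known fact (see \cite{BBCS} and
\cite[Lemma 3.1]{MVY}). For every $\lambda>0$ there is $c(\lambda)\in(0,1]$ such that, for
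all large $s$,
\begin{equation}\label{e:star}
\sigma_\lambda(G)\ge c(\lambda)s\qquad\text{for every $s$-star }G.
\end{equation}

To pass from one infection path to another, we add independent \emph{extra arrows} at a
rate $\eps\in(0,1]$ on every bond. This raises the infection rate to $\lambda+\eps$.

\begin{lemma}\label{l:transfer}
Let $n,D,H$ be positive integers, let $|G|\le n$, and put $\pi=(\eps/(2nD))^D$. Let
$\gamma,\gamma'$ be infection paths in $G$ that cross $[t,t+H]$, selected (when they
exist) as functions of the recovery marks and the original arrows. Suppose that each
vertex of $\gamma$ is joined to each vertex of $\gamma'$ by an oriented path in $G$ of at
most $D$ bonds. Say that the \emph{transfer fails} if $\gamma$ and $\gamma'$ exist but no
infection path in $G$, using both kinds of arrows, leads from $(\gamma(t),t)$ to
$(\gamma'(t+H),t+H)$. This has probability at most $e^{-\pi H/3}$.
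\end{lemma}

\begin{proof}
Cut $[t,t+H]$ into $nH$ intervals of length $1/n$. Call one of them \emph{quiet} if it
contains no recovery mark in $G$. The intervals are quiet independently, each with
probability at least $1/e$. Condition on the recovery marks and the original arrows. For
a quiet interval $[u,u+1/n]$, fix an oriented path of at most $D$ bonds from $\gamma(u)$
to $\gamma'(u+1/n)$, and cut the interval into $D$ equal parts. With probability at least
$(1-e^{-\eps/(nD)})^D\ge\pi$, for every $i$ the $i$-th bond carries an extra arrow in the
$i$-th part, and then the transfer succeeds. These trials are conditionally independent.
So the transfer fails with probability at most $(1-\pi/e)^{nH}$.
\end{proof}

The next lemma says that strengths add up inside a strongly connected set.

\begin{lemma}\label{l:merge}
Let $|G|\le n$, and suppose that each vertex of $G$ is joined to every other by an
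oriented path in $G$ of at most $D$ bonds. Let $G_1,\dots,G_m\subset G$ be disjoint, and
let $\sigma_i\le\min\{\sigma_\lambda(G_i),|G_i|\}$. Then
\[
\sigma_{\lambda+\eps}(G)\ge\sum_{i=1}^m(\sigma_i-\Delta)^+,\qquad
\text{where }\Delta=(D+6)\log(2nD/\eps).
\]
\end{lemma}

\begin{proof}
We may assume that $m\ge1$ and $\sigma_i>\Delta$ for all $i$. Put
$\Sigma=\sum_i\sigma_i\le n$ and $H=\lceil3n/\pi\rceil$, with $\pi$ as in
Lemma~\ref{l:transfer}. By \eqref{e:short} and independence, outside an event of
probability $(2H)^me^{-\Sigma}$, some $G_i$ contains an infection path $\gamma_k$ that
crosses $[kH,(k+2)H]$ without extra arrows. The transfer from $\gamma_k$ to
$\gamma_{k+1}$ during $[(k+1)H,(k+2)H]$ fails with probability at most
$e^{-n}\le e^{-\Sigma}$. Put $q=2(2H)^me^{-\Sigma}$. Concatenating, at rate
$\lambda+\eps$ we get $P(\tau_G\ge k+1)\ge1-kq$ for all $k\ge1$. Take
$k=\lfloor1/(2q)\rfloor$, or use $E[\tau_G]\ge1$ if this is $0$. In both cases
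$E[\tau_G]\ge1/(4q)$, so $\sigma_{\lambda+\eps}(G)\ge\Sigma-m\log(16H)$. Finally,
$16H\le64n/\pi\le e^\Delta$.
\end{proof}

\begin{lemma}\label{l:stars}
Suppose that $E[N^d]=\infty$ and fix $s$. Let $Q$ be a cube of side $\ell$ and let
$n\ge d\ell$. The probability that $Q$ contains an $s$-star whose centre has range at
least $n$ is at least
\[
1-\exp\big\{-\lfloor\ell^d/2\rfloor P(N\ge n)\big\}-o(1),
\]
where $o(1)\to0$ as $\ell\to\infty$, uniformly in $n$.
\end{lemma}

\begin{proof}
Look first for a vertex $h$ with $N_h\ge n$ among the even sites of $Q$. Given $h$, the
events $\{N_y\ge|y-h|\}$ for the odd sites $y\in Q$ are independent. The cube contains an
orthant of side $\lfloor\ell/2\rfloor$ with corner $h$, and
$\sum_kk^{d-1}P(N\ge k)$ diverges along either parity of $k$. So the sum of the
probabilities of these events tends to infinity, uniformly in $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:surv}}

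\noindent Choose $b_d'$ so that $1-\exp\{-b_d'/(3(2d)^d)\}$ exceeds the critical
probability of site percolation on $\Z^2$. Let $\ub>b_d'$, so that $E[N^d]=\infty$, and
fix $\lambda\le1$ and $s$. Take a large $n$ with $n^dP(N\ge n)>b_d'$, and tile $\Z^d$ by
cubes of side $\lfloor n/(2d)\rfloor$. By Lemma~\ref{l:stars}, the cubes that contain an
$s$-star with a centre of range at least $n$ form a supercritical independent site
percolation. Vertices of adjacent cubes are within distance $n$. So almost surely there
are disjoint $s$-stars $G_0,G_1,\dots$ whose consecutive centres are joined by bonds.

Fix such an environment. Let $\eps=\lambda$, $\pi=(\lambda/(12(s+1)))^3$ and
$H=\lceil s/\pi\rceil$. Select, if possible, an infection path $\gamma_{i,k}$ in $G_i$
that crosses $[kH,(k+2)H]$, using only the recovery marks and original arrows of that
space-time region. For $i'\in\{i,i+1\}$, declare the bond $(i,k)\to(i',k+1)$ open if
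$\gamma_{i,k}$ and $\gamma_{i',k+1}$ exist and the transfer between them, in
$G_i\cup G_{i'}$ during $[(k+1)H,(k+2)H]$, succeeds. By \eqref{e:short}, \eqref{e:star}
and Lemma~\ref{l:transfer} with $D=3$, a bond is closed with probability at most
$4He^{-c(\lambda)s}+e^{-s/3}$. This tends to $0$ as $s\to\infty$, while the range of
dependence does not depend on $s$. By~\cite{LSS}, for large $s$ the open bonds dominate a
supercritical independent oriented percolation. An infinite open path from $(0,0)$ gives
survival from $G_0$ at rate $2\lambda$. As $\lambda$ was arbitrary, $\lambda_c=0$. \qed

\section{The threshold on the line}\label{s:line}

\noindent In this section $d=1$. We identify an interval of integers $J$ with
$\bigcup_{i\in J}[i,i+1)$, and we write $\kappa=\kappa(\beta)$.

\subsection{The exponent $\kappa$}

\begin{lemma}\label{l:kappa}
For $0<\beta<1$ we have $\beta\le\kappa(\beta)\le2\beta$.
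\end{lemma}

\begin{proof}
Remove from $[0,\infty)$ the intervals $(z,z+r)$ given by a Poisson process of intensity
$br^{-2}\,dz\,dr$ on $(0,\infty)^2$, with $b<1$. The remaining set has the law of the
closed range of a stable subordinator of index $1-b$~\cite{Ma,FFS}. By the generalized
arcsine law~\cite{Be}, the probability $q_b(R)$ that it misses $[1,R]$ is of order
$R^{b-1}$.

A point $u\ge1$ that lies in $(z,z+r)$ for some $(z,r)\in\Pi$ with $z>0$ cannot be the
supremum of $O([0,1))$. Hence $p(R)\ge q_\beta(R+1)$, which gives the lower bound.

The upper bound is trivial unless $\beta<1/2$. In that case apply the map
$(z,r)\mapsto(|z-1/2|,r)$ to $\Pi$, which produces the above process with $b=2\beta$. If
some $u\in[1,R]$ remains, then no ball centred in $(1/2-u,1/2+u)$ leaves this interval.
Hence $p(R)\le q_{2\beta}(R)$.
\end{proof}

Let $(\omega_i)_{i\in\Z}$ be i.i.d. For each finite interval $J$ let $\Phi(J)\ge0$ be a
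function of $(\omega_i)_{i\in J}$, defined in a translation-invariant way. Call $\Phi$
\emph{subadditive} if $\Phi(J)\le\sum_i\Phi(J_i)$ for every partition of $J$ into
intervals $J_i$. Write $\Phi^*(J)$ for the maximum of $\Phi$ over the subintervals of $J$.

\begin{lemma}\label{l:tail}
If $\Phi$ is subadditive, then for all $t\ge0$ and all integers $m\ge1$,
\[
P\Big(\Phi^*(J)>m\big(t+\max_{i\in J}\Phi(\{i\})\big)\Big)\le P(\Phi^*(J)>t)^m .
\]
\end{lemma}

\begin{proof}
Let $y_0=\min J-1$, and let $y_i$ be the first $y>y_{i-1}$ with
$\Phi^*(\{y_{i-1}+1,\dots,y\})>t$. These are stopping times, so
$P(y_m\in J)\le P(\Phi^*(J)>t)^m$. If $y_m\notin J$, then $J$ splits into at most $m$
intervals on which $\Phi^*\le t$ and fewer than $m$ single sites. Subadditivity gives the
claim.
\end{proof}

Let $X(J)$ be the number of $i\in J$ such that $O([i,i+1))\not\subset J$. This depends
only on the points of $\Pi$ centred in $J$, it is subadditive, and $X(\{i\})\le1$. Write
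$X_R=X([0,R))$ and $X_R^*=X^*([0,R))$.

\begin{lemma}\label{l:X}
For every $\eta>0$ there is $C$ such that $E[(X_R^*)^2]\le CR^{2(\kappa+\eta)}$ for all
$R\ge1$.
\end{lemma}

\begin{proof}
By \eqref{e:kappa}, $E[X_R]\le2\sum_{j=0}^Rp(j)\le CR^{\kappa+\eta}$. Put
$x(R)=1+E[X_R^*]$. Lemma~\ref{l:tail} and Markov's inequality give
$P(X_R^*>2m\,x(R))\le2^{-m}$. Therefore $E[(X_R^*)^2]\le Cx(R)^2$, and the maximum of $n$
copies of $X_R^*$ has mean at most $2(\log_2n+3)x(R)$.

Cut $[0,nR)$ into $n$ blocks of length $R$. Any subinterval consists of whole blocks and
at most two parts of blocks, so
\[
x(nR)\le1+nE[X_R]+4(\log_2n+3)\,x(R).
\]
Fix $n$ with $4(\log_2n+3)\le n^\eta/2$. By induction,
$x(n^k)\le Cn^{k(\kappa+\eta)}$. Since $x$ is nondecreasing, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:line}: extinction}

\noindent Since $G_{\bf N}$ contains the nearest-neighbour lattice, $\lambda_c<\infty$.
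Fix $\beta\in(\ub,\beta_*)$ and exponents $a,a'$ with
\[
\kappa<a<a'<1-\beta .
\]
For a large integer $K$, the variables
\begin{equation}\label{e:upper}
N_x=\max\big(\{K\}\cup\{\lfloor r\rfloor-1:(z,r)\in\Pi,\ \lfloor z\rfloor=x\}\big)
\end{equation}
are i.i.d.\ and dominate the given law, because $P(N_x\ge n)=1-e^{-\beta/(n+1)}$ for
$n>K$. We may therefore work with them. If $N_x>K$, some ball centred in $[x,x+1)$
contains $[x-N_x,x+N_x+1)$. As $\kappa<1$, we have $p(R)\to0$, so $O(J)$ is almost surely
bounded for each bounded $J$.

\medskip
\noindent\textbf{Bottlenecks.} Call an interval $Q$ of $\ell$ sites \emph{sealed} if every
site that can be reached from $Q$ along at most $\ell^{a'}$ bonds is within distance
$\ell$ of a site of $O(Q)$.

\begin{lemma}\label{l:seal}
The probability that $Q$ is sealed tends to $1$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $A=\{u,\dots,v\}$ be the smallest interval containing $Q$ such that no $x\in A$ with
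$N_x>K$ has a bond leaving $A$. Then $A\subset O(Q)$. The event that $A$ equals a given
interval depends only on the ranges in that interval. So, given $A$, the ranges outside
$A$ are still i.i.d. Fix $\eta>0$ with $(1-\eta)(1-\beta)>a'$ and let
$m=\lfloor\ell^{1-\eta}\rfloor$. With probability at least $1-Cm/\ell$, the $m$ sites on
each side of $A$ all have range less than $\ell$.

Call $y\ge v$ a \emph{cut} if no $x\in(v,y]$ has both $N_x>K$ and $x+N_x>y$. The cuts
form a renewal process started at $v$, and $v+j$ is a cut with probability
$\prod_{i=1}^jP(N_0<\max(i,K+1))\ge cj^{-\beta}$. So the number $\nu$ of cuts in
$[v,v+m]$ has mean at least $cm^{1-\beta}$. Let $\theta$ be a renewal gap, truncated at
$m+1$. Wald's identity gives $E[\nu]E[\theta]\le2m+1$, and then Markov's inequality gives
\[
P(\nu\le n)\le\frac{nE[\theta]}{m+1}\le\frac{2n}{E[\nu]} .
\]
Hence $\nu>K\ell^{a'}$ with probability tending to $1$. The same holds for the cuts
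defined symmetrically on the left of $A$.

On these events, take an oriented path from $Q$, stopped when it first leaves
$[u-m,v+m]$, say to the right. For each cut $y\le v+m$, the path has a bond from some
$x\le y$ to a site beyond $y$. We claim that $N_x\le K$. For $x\in A$ this follows from
the definition of $A$, and for $x>v$ from that of a cut. The case $x<u$ cannot occur,
since then $N_x<\ell\le|A|$. Such a bond passes at most $K$ cuts, so the path has more
than $\ell^{a'}$ bonds.
\end{proof}

\noindent\textbf{The renormalization.} Say that $S\subset J$ \emph{drains} the interval
$J$ if from every $x\in S$ there is an oriented path that leaves $J$ and stays in $S$
until then. For $\Lambda\ge0$ put $w_x=\log(1+N_x)$ and
\[
F_\Lambda(J)=\max\Big\{\sum_{x\in S}(w_x-\Lambda):S\text{ drains }J\Big\}.
\]
The empty set is allowed, so $F_\Lambda\ge0$. If $S$ drains $J$ and $J'\subset J$, then
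$S\cap J'$ drains $J'$. Hence $F_\Lambda$ is subadditive. It depends only on the ranges
in $J$, it is nonincreasing in $\Lambda$, and $F_\Lambda(\{x\})\le w_x$.

By Lemma~\ref{l:X} and $a>\kappa$, we can fix an integer $R\ge2$ such that, with
$m=\lceil\log_2(10R)\rceil$,
\begin{equation}\label{e:R}
2m\,(10E[X_R^*]+4)\le R^a .
\end{equation}

\begin{lemma}\label{l:step}
For all large $\ell$ and all $\Lambda\ge0$, with $\Lambda'=\Lambda+2mR\ell^{a-a'}$,
\[
P\big(F^*_\Lambda([0,\ell))>\ell^a\big)\le\tfrac12
\quad\Longrightarrow\quad
P\big(F^*_{\Lambda'}([0,R\ell))>(R\ell)^a\big)\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
Cut $I=[0,R\ell)$ into blocks $Q_1,\dots,Q_R$ of length $\ell$. Each of the following
events has probability at least $9/10$.
\begin{enumerate}[(i)]
\item All blocks are sealed, and $w_x\le\ell^a$ for all $x\in I$.
\item $F^*_\Lambda(Q_i)\le m(\ell^a+\max_{x\in Q_i}w_x)$ for all $i$.
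\item Every interval $J'\subset I$ made of whole blocks contains at most $10E[X_R^*]$
blocks $Q_i$ with $O(Q_i)\not\subset J'$.
\end{enumerate}
For (i) this follows from Lemma~\ref{l:seal} and the tail of $N_x$, if $\ell$ is large.
For (ii) it follows from Lemma~\ref{l:tail}, and for (iii) from scale invariance and
Markov's inequality.

Assume (i)--(iii). Let $S$ drain an interval $J\subset I$, and let $h$ be the number of
blocks that $S$ meets. Since $S\cap Q_i$ drains $J\cap Q_i$,
\begin{equation}\label{e:drain}
\sum_{x\in S}(w_x-\Lambda')\le2m\ell^ah-2mR\ell^{a-a'}|S| .
\end{equation}
If $|S|\ge\ell^{a'}$, the right side is at most $0$, because $h\le R$.

Suppose that $|S|<\ell^{a'}$. Let $J'$ be the union of the blocks inside $J$ that contain
none of the first $\ell$ and none of the last $\ell$ sites of $J$. At most four other
blocks meet $J$. If $S$ meets $Q_i\subset J'$, a path of at most $|S|$ bonds leads from
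$Q_i$ out of $J$. As $Q_i$ is sealed, $O(Q_i)\not\subset J'$. So $h\le10E[X_R^*]+4$, and
by \eqref{e:R} the right side of \eqref{e:drain} is at most $(R\ell)^a$.
\end{proof}

\noindent\textbf{Conclusion.} Fix a large $\ell_0$ and put $\ell_k=R^k\ell_0$. Choose
$\Lambda_0\ge1$ so that, with probability at least $1/2$, $w_x\le\Lambda_0$ throughout
$[0,\ell_0)$; on this event $F^*_{\Lambda_0}([0,\ell_0))=0$. Since $a<a'$, the constant
$\Lambda=\Lambda_0+2mR\sum_k\ell_k^{a-a'}$ is finite. Lemma~\ref{l:step} gives
\begin{equation}\label{e:F}
P\big(F^*_\Lambda([0,\ell_k))\le\ell_k^a\big)\ge\tfrac12\qquad\text{for all }k.
\end{equation}

Fix an integer $q$ with $p(q)\le1/10$, and let $\delta=1/(4(q+2))$ and
$L=\lfloor(\ell_k-1)/2\rfloor$. For large $k$, the number $\ell$ of sites in
$Q=B_{\delta L}$ lies between $\delta L$ and $3\delta L$. With probability at least
$4/5$, the interval $Q$ is sealed and $O(Q)$ lies within distance $q\ell$ of $Q$. Then no
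path of at most $\ell^{a'}$ bonds leads from $Q$ out of $B_L$. So every exit tree has
$|T|>\ell^{a'}\ge\ell_k^a$, if $k$ is large. The vertices of an exit tree drain $B_L$. By
\eqref{e:F}, with probability at least $3/10$, all exit trees therefore satisfy
\[
\sum_{x\in T}w_x\le\Lambda|T|+\ell_k^a\le(\Lambda+1)|T| .
\]
Proposition~\ref{p:crit} gives $\lambda_c>0$. \qed

\subsection{Proof of Theorem~\ref{t:line}: survival}\label{ss:surv}

\noindent Fix $\lambda\in(0,1]$ and $\beta\in(\beta_*,\lb)$; we allow $\beta\ge1$. Choose
$\alpha$ with $(1-\beta)^+<\alpha<\kappa$, then $\eta>0$ with $8\eta<\kappa-\alpha$, and
set $a=\kappa-\eta$. For a large $K$, the variables
\begin{equation}\label{e:lower}
N_x=\max\big(\{1\}\cup\{\lceil r\rceil:(z,r)\in\Pi,\ \lfloor z\rfloor=x,\ r>K\}\big)
\end{equation}
are i.i.d.\ and dominated by the given law, because
$P(N_x<n)=e^{-\beta/\max(K,n-1)}$ for $n\ge2$. We work with them. If $(z,r)\in\Pi$, $r>K$
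and $|z'-z|<r$, then $\lfloor z'\rfloor$ is within the range of $\lfloor z\rfloor$. We
shall build traps of strength $\ell^a$ at scale $\ell$ and connect them by paths of about
$\ell^\alpha$ bonds.

\medskip
\noindent\textbf{Definitions and events.} Let $M=3R$ and $i\in[R,2R)\cap\Z$. Suppose that
a chain from $[i,i+1)$ leaves $[i-R,i+R+1)$, and stop it at the first ball that does so.
Its centres lie in $[0,M)$, and its balls, together with $[i,i+1)$, cover $[i,i+R+1)$ or
$[i-R,i+1)$. By symmetry, with probability at least $p(R)/2$, the interval $[i,i+R+1)$ is
covered by $[i,i+1)$ and the balls of chains from $[i,i+1)$ centred in $[0,M)$. With
probability $1-e^{-\beta/6}$, a ball of radius larger than $2M$ is centred in $[i,i+R)$.
Both events are increasing in $\Pi$. By the Harris--FKG inequality, with probability at
least $(1-e^{-\beta/6})p(R)/2$ there is a chain from $[i,i+1)$, centred in $[0,M)$, whose
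last radius exceeds $2M$.

Call $i\in[0,M)\cap\Z$ \emph{open} if such a chain exists with at most $D$ points and all
radii at least $\rho$. Let $\mu$ be the expected number of open $i$. For each $R$ we can
choose $D\ge1$ and $\rho>0$ so that $\mu\ge(1-e^{-\beta/6})Rp(R)/4$. By \eqref{e:kappa}
we can thus fix $R$, $D$ and $\rho$ with
\[
\mu\ge M^a>1 .
\]

Let $\ell_j=\ell_0M^j$, where $\ell_0>K/\rho$ is a large integer. A \emph{$j$-block} is an
interval $[i\ell_j,(i+1)\ell_j)$ with $i\in\Z$. A $j$-block $Q$ is \emph{open} if it is
open in the above sense after the $(j+1)$-block containing it has been mapped to $[0,M)$
by a translation and a dilation. By scale invariance, a $(j+1)$-block contains $\mu$ open
$j$-blocks on average.

Let $s$ be a large integer, and put
\[
n_j=(s+D)(2M)^j,\qquad D_j=2+jD,\qquad\lambda_j=\lambda(1-2^{-j-1}),
\]
\[
\Delta_j=(D_{j+1}+6)\log\frac{2n_{j+1}D_{j+1}}{\lambda_{j+1}-\lambda_j}
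\le C(j+1)(j+1+\log s),
\]
where $C$ does not depend on $s$ or $\ell_0$. We give each block a \emph{score}. A
$0$-block $Q$ has $S(Q)=c(\lambda_0)s$ if it contains an $s$-star whose centre has range
at least $2\ell_0$, and $S(Q)=0$ otherwise. A $(j+1)$-block $Q'$ has
\[
S(Q')=\sum_{Q\subset Q'\text{ open $j$-block}}(S(Q)-\Delta_j)^+ .
\]
The score of a block is an increasing function of the points of $\Pi$ centred in it.

\begin{lemma}\label{l:trap}
If a $j$-block $Q$ has $S(Q)>0$, there is a set $G(Q)\subset Q$ such that:
\begin{enumerate}[(i)]
\item $S(Q)\le|G(Q)|\le n_j$;
\item each vertex of $G(Q)$ is joined to each site of $Q$, and of the next $j$-block, by
an oriented path of at most $D_j$ bonds, all of whose vertices but the last are in $G(Q)$;
\item $\sigma_{\lambda_j}(G(Q))\ge S(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$ take the star and use \eqref{e:star}. Let $Q'$ be a $(j+1)$-block with
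$S(Q')>0$. For each open $j$-block $Q\subset Q'$ with $S(Q)>0$, take $G(Q)$ and the sites
$\lfloor z_i\rfloor$ of a chain that makes $Q$ open. Let $G(Q')$ be the union of all
these. Then (i) holds because $M(n_j+D)\le n_{j+1}$. The sites of such a chain form an
oriented path in $Q'$ that starts in $Q$ and ends at a vertex of range larger than
$2\ell_{j+1}$. This gives (ii). The sets $G(Q)$ are disjoint, so (iii) follows from
Lemma~\ref{l:merge}.
\end{proof}

\noindent\textbf{Probability bounds.} Let $e_j$ be the expected score of a $j$-block. By
the Harris--FKG inequality, $e_{j+1}\ge\mu(e_j-\Delta_j)$. Hence
\[
e_j\ge\mu^j\Big(e_0-\sum_{i\ge0}\mu^{-i}\Delta_i\Big)\ge\mu^j(e_0-C\log s).
\]
By Lemma~\ref{l:stars}, $e_0\ge(1-e^{-\beta/5})c(\lambda_0)s$ when $\ell_0$ is large in
terms of $s$. We fix $s$ and then $\ell_0$ so that $e_j\ge M^{aj}$ for all $j$.

Let $j\ge1$. A $0$-block $Q_0$ contributes to the score of a $j$-block $Q$ only if $Q_0$
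and the blocks of levels $1,\dots,j-1$ that contain it are all open. In that case
$O(Q_0)\not\subset Q$. So $S(Q)$ is stochastically dominated by $sX_{M^j}$. Call $Q$
\emph{strong} if $S(Q)\ge M^{aj}/2$. By Lemma~\ref{l:X} and the Paley--Zygmund
inequality,
\begin{equation}\label{e:strong}
P(Q\text{ is strong})\ge cM^{2aj-2(\kappa+\eta)j}=cM^{-4\eta j}.
\end{equation}

Next we bound distances. Let $f(y)=\max_{0\le x\le y}(x+N_x)$, so that $f(y)>y$. Given an
integer $y_0\ge0$, put $y_{i+1}=f(y_i)$, and let $\nu(L)$ be the number of indices $i$
with $y_i<L$. Every site of $[0,L]$ can be reached from $[0,y_0]$ along at most $\nu(L)$
bonds inside $[0,L]$. We claim that, uniformly in $y_0$,
\begin{equation}\label{e:dist}
E[\nu(L)]\le CL^\alpha .
\end{equation}
Indeed, consider the indices with $2^k\le y_{i+1}-y_i<2^{k+1}$. An interval
$[q2^k,(q+1)2^k)$ contains $y_i$ for at most one of them. If it does, then
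$f(q2^k)<(q+3)2^k$, which has probability at most
\[
\prod_{u=3\cdot2^k}^{(q+3)2^k}e^{-\beta/(u+K)}\le C(q+1)^{-\beta}\le C(q+1)^{\alpha-1}.
\]
Summing over $q<L/2^k$ and $2^k\le L$ gives at most $CL^\alpha$. At most one further
index with $y_i<L$ has an increment larger than $L$. This proves \eqref{e:dist}.

\medskip
\noindent\textbf{Conclusion.} Let $Q_1$ be the first strong $1$-block in $[0,\infty)$, and
let $Q_{j+1}$ be the first strong $(j+1)$-block to the right of $Q_j$. Let $x_j$ be the
first site after $Q_j$. Given $x_j$, the points of $\Pi$ centred in $[x_j,\infty)$ have
their original law. Put $L_j=\lceil M^{(1+6\eta)j}\rceil$. By \eqref{e:strong} and the
Borel--Cantelli lemma, almost surely $Q_{j+1}\subset[x_j,x_j+L_j]$ for all large $j$.

Apply \eqref{e:dist} with the origin moved to $x_j$ and $y_0=\ell_j-1$. By Markov's
inequality and the Borel--Cantelli lemma, almost surely
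$\nu(L_j)\le L_j^\alpha M^{\eta j}$ for all large $j$. Together with
Lemma~\ref{l:trap}(ii), this shows that each vertex of $G(Q_j)$ is joined to each vertex
of $G(Q_{j+1})$ by a path of $O(M^{(\alpha+7\eta)j})$ bonds, inside an interval of
$O(L_j)$ sites.

Fix such an environment and let $t_j=\lfloor\exp(M^{aj}/4)\rfloor$. By
Lemma~\ref{l:trap}(iii) and \eqref{e:short}, outside an event of probability
$\exp(-M^{aj}/4)$, the set $G(Q_j)$ contains an infection path $\gamma_j$ of rate
$\lambda$ that crosses $[0,t_j]$. Apply Lemma~\ref{l:transfer}, with $\eps=\lambda$, to
$\gamma_j$ and $\gamma_{j+1}$ on $[t_{j-1},t_j]$. The transfer fails with probability at
most $\exp\{-\pi_j(t_j-t_{j-1})/3\}$, where
\[
\log(1/\pi_j)=O\big(jM^{(\alpha+7\eta)j}\big)=o(M^{aj}),
\]
because $\alpha+7\eta<a$. All these probabilities are summable. So for some $j_0$, with
positive probability, all paths $\gamma_j$ with $j\ge j_0$ exist and all transfers between
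them succeed. The infection started from $G(Q_{j_0})$ then survives at rate $2\lambda$.
As $\lambda$ was arbitrary, $\lambda_c=0$. \qed

\subsection{Proof of Theorem~\ref{t:zero}}

\noindent Let $\ub<\beta<1$. Increasing the ranges, we may assume that
$P(N\ge n)=\beta/n$ for large $n$, and still $P(N=0)>0$. Then
$u_j=\prod_{i=1}^jP(N<i)$ is of order $j^{-\beta}$; put $u_0=1$. The sites $y\ge-2L$ such
that no bond from $[-2L,y]$ ends beyond $y$ form a renewal process, started at $-2L-1$,
with renewal sequence $(u_j)$. Conditioning on its first point in $[L,2L]$, we see that
such a point exists with probability at least
\[
\sum_{j=3L+1}^{4L+1}u_j\Big/\sum_{j=0}^Lu_j\ \ge\ c .
\]
This event and its mirror image are decreasing. So, with probability at least $c^2$, the
set $B_L$ lies in a finite interval that no bond leaves. With probability at least $c^2$
this happens for infinitely many $L$, and then every vertex reaches only finitely many
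others. By ergodicity the latter holds almost surely, so $\lambda_c=\infty$.

Now let $1<\beta<\lb$. Repeat Subsection~\ref{ss:surv}, with $\{0\}$ in place of $\{1\}$
in \eqref{e:lower}. The lower bound $N_x\ge1$ was used only to ensure that $f(y)>y$. Now
\[
P\big(f(y)=y\text{ for some }y\ge\ell_j-1\big)
\le\sum_{y\ge\ell_j-1}\ \prod_{u=1}^{y+1}e^{-\beta/(u+K)}\le C\ell_j^{1-\beta},
\]
which is summable in $j$. Outside this event, the sequence $(y_i)$ started at $\ell_j-1$
is the same as for the ranges $\max(N_x,1)$. The conclusion is therefore unchanged. \qed

\section{Oriented percolation with random range}\label{s:perc}

\subsection{Proof of Theorem~\ref{t:perc}}

\noindent Suppose that $\ub<\infty$. For small $p$, the thinned ranges satisfy
\eqref{e:k0} with $k_0=0$. The right side of \eqref{e:W} is then zero, while its left side
is positive by \eqref{e:long}. So, for each $L=2^n$, with probability at least $3/4$ there
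is no exit tree, and hence no oriented path from $B_{L/2}$ to the complement of $B_L$.
With probability at least $3/4$ this holds for infinitely many $L$, and then every vertex
reaches only finitely many others. By ergodicity the latter holds almost surely, so
$p_c>0$.

Suppose that $\ub=\infty$. The same is true of the thinned ranges for every $p>0$, and by
Theorem~\ref{t:surv} the CPSR with these ranges survives with positive probability. The
origin then reaches infinitely many vertices with positive probability. Since finitely
many bonds leave each vertex, it starts an infinite self-avoiding oriented path. Hence
$p_c=0$. \qed

\end{document}
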